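\documentclass[12pt,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.0cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ci}{\mathscr C^{\infty}}
\newcommand{\db}{\overline\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A direct proof of the Sasakian Lu--Tian correspondence]{A direct proof of the Toeplitz
expansion and the Lu--Tian correspondence on Sasakian manifolds}
\author{Claude}
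\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Palmieri and Shen showed that the Szeg\H o symbol and the Toeplitz coefficients of a compact Sasakian
manifold are given by the universal Bergman kernel polynomials of the transverse K\"ahler metric. They
deduced a criterion for the vanishing of the logarithmic term, and obtained the same results for
$(n,0)$-forms on complete Sasakian manifolds. Their proof starts from the theorem of Boutet de Monvel
and Sj\"ostrand and reduces its phase and symbol to normal form. We give one elementary proof of all
these results, which uses neither that theorem nor the known Toeplitz expansions. The symbol is
constructed in normal form from the mean value property, by integration by parts. It is compared with
the Szeg\H o projection by pulling back along the entire Reeb flow through a transversal ball, and the
only global estimate needed is that of H\"ormander.
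\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}

Consider a positive line bundle $L$, with local weights $e^{-\varphi}$, on a compact complex manifold
$M$ of dimension $n$, and give $M$ the K\"ahler metric $g$ with form $\frac{\ii}{2}\partial\db\varphi$.
The Bergman functions of $L^{k}$ and of $L^{k}\otimes K_{M}$ satisfy
\begin{equation}\label{eq:TYZ}
 B^{L}_{k}\sim\pi^{-n}\sum_{j\ge0}a_{j}(g)\,k^{n-j},\qquad
 B^{E}_{k}\sim\pi^{-n}\sum_{j\ge0}a^{E}_{j}(g)\,k^{n-j},
\end{equation}
with universal polynomials $a_{j}(\cdot)$ and $a^{E}_{j}(\cdot)$ in the curvature and its covariant
derivatives \cite{Zel98,Cat99,Lu00}, \cite[Thms.~4.1.1, 4.1.2]{MM07}. If the Szeg\H o kernel of the
circle bundle of $L^{*}$ has no logarithmic term, then $a_{j}(g)=0$ for $j\ge n+1$, by a theorem of Lu
and Tian \cite[Thm.~2.3]{LT}. Palmieri and Shen \cite{PS26} proved this implication and its converse
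on every compact Sasakian manifold, where there need be no base and no line bundle, by determining
the full symbol of the Szeg\H o kernel.

Here we give a direct proof of the three main theorems of \cite[\S1]{PS26}. They are
Theorems~\ref{thm:A}--\ref{thm:C} below.

\subsection{Functions on compact Sasakian manifolds}
Let $(X,\eta,T)$ be a Sasakian manifold of dimension $2n+1$, with contact form $\eta$, Reeb field $T$,
transverse K\"ahler metric $g^{T}$ and volume form $dV_{\eta}=\frac{2^{-n}}{n!}\eta\wedge(d\eta)^{n}$.
The Szeg\H o projection $\Pi$ is the orthogonal projection of $L^{2}(X,dV_{\eta})$ onto $\ker\db_{b}$.
The BRT coordinates $x=(z,\vartheta_{x})$, $y=(w,\vartheta_{y})$ and the BRT phase $\phi$ are recalled
in Section~\ref{sec:sasaki}.

\begin{introthm}[Toeplitz coefficients and the Szeg\H o symbol]\label{thm:A}
Suppose that $X$ is compact. For every $\chi\in\Ci_{c}((0,\infty))$, uniformly on $X$,
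\begin{equation}\label{eq:main}
 \big(\chi(-\ii T/k)\,\Pi\big)(x,x)\sim\frac{1}{2\pi^{n+1}}\sum_{j\ge0}
 a_{j}(g^{T})(x)\,k^{n+1-j}\int_{0}^{\infty}\chi(t)\,t^{n-j}dt .
\end{equation}
On a BRT chart, $\Pi\equiv\int_{0}^{\infty}e^{\ii t\phi(x,y)}s(z,w,t)\,dt$ for a classical symbol
$s\sim\sum_{j}s_{j}(z,w)t^{n-j}$, unique modulo flat terms. Each $s_{j}$ is an almost analytic
extension of
\[
 s_{j}(z,z)=\frac{a_{j}(g^{T})(z)}{2\pi^{n+1}} .
\]
\end{introthm}

\begin{introthm}[The logarithmic term]\label{thm:B}
Suppose that $X$ is compact and $W\subset X$ is open. Then $a_{j}(g^{T})=0$ on $W$ for all $j\ge n+1$
if and only if the logarithmic term of $\Pi$ vanishes to infinite order over $W$
\textup{(Definition~\ref{def:log})}.
\end{introthm}

\subsection{$(n,0)$-forms on complete Sasakian manifolds}
Now assume only that the Sasakian metric is complete. Give the $(n,0)$-forms the inner product
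$\int_{X}2^{-n}(\ii)^{n^{2}}\alpha\wedge\overline\beta\wedge\eta$, let $S$ be the orthogonal projection
onto those in $\ker\db_{b}$, and let $A=-\ii\mathcal L_{T}$ be the self-adjoint generator of the Reeb
flow.

\begin{introthm}[$(n,0)$-forms]\label{thm:C}
On a BRT chart, take kernels in the frame $e=dz_{1}\wedge\dots\wedge dz_{n}$ and with respect to
$|e|^{2}dV_{\eta}$. Then $S\equiv\int_{0}^{\infty}e^{\ii t\phi}s\,dt$ for a classical symbol
$s\sim\sum_{j}s_{j}(z,w)t^{n-j}$, unique modulo flat terms, and $s_{j}$ is an almost analytic extension
of $a^{E}_{j}(g^{T})/(2\pi^{n+1}|e|^{2})$. For every $\chi\in\Ci_{c}((0,\infty))$,
\[
 \big(\chi(A/k)S\big)(x,y)=\int_{0}^{\infty}e^{\ii t\phi(x,y)}\chi(t/k)\,s(z,w,t)\,dt+O(k^{-\infty})
\]
on the chart, and this kernel is $O(k^{-\infty})$ off the diagonal of $X\times X$. For open
$W\subset X$, we have $a^{E}_{j}(g^{T})=0$ on $W$ for all $j\ge n+1$ if and only if the logarithmic term
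of $S$ vanishes to infinite order over $W$.
\end{introthm}

\subsection{Known results used, and what is new}
\emph{The earlier proof.} In \cite{PS26} the starting point is the theorem of Boutet de Monvel and
Sj\"ostrand \cite{BouSj75}. It requires $\db_{b}$ to have closed range, which for $n=1$ is obtained
from the Sasaki cone and an embedding theorem. The equivalence theory of complex phases
\cite{MeSj74,HM17} is used to pass to $\phi$, and the Reeb variables are then eliminated from the
symbol. The coefficients are identified through the Toeplitz expansions of \cite{HHMS23,CHH25} and
their locality. The complete case rests on the extension of \cite{BouSj75} by Hsiao, Marinescu and
Wang \cite{HMW22}.

\emph{The present proof.} None of these results is used here. We write down, on a ball
$V'\subset\mathbb C^{n}$, a kernel which reproduces $fe^{-t\varphi/2}$ for all holomorphic $f$ and all
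real $t$. We then pull functions on $X$ back to the tube $V'\times\RR$ by
$(z,\vartheta)\mapsto e^{\vartheta T}(z,0)$. This map is in general far from injective, but it preserves
the CR equations and the Reeb frequencies, both of which a cut-off in $\vartheta$ would destroy. On the
tube the local kernel acts as a Fourier multiplier. By H\"ormander's estimate, every $u\in L^{2}$ is
the sum of $\Pi u$, a term with frequencies bounded above, and a term $\db_{b}^{*}\beta$. Up to smooth
errors, the multiplier reproduces the first and annihilates the other two. The resulting identity,
\eqref{eq:key}, gives the Szeg\H o kernel in normal form, the Toeplitz expansion and the locality of
the coefficients together, for functions and for $(n,0)$-forms. The logarithmic term can then be read
off on a single Reeb orbit, with no comparison of phases.

\emph{Inputs.} We use BRT coordinates \cite{BRT85}, the K\"ahler Bochner--Kodaira formula
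\eqref{eq:BK}, and textbook analysis: the Fourier transform, the spectral theorem, the lemmas of Borel
and Friedrichs, and elliptic regularity. The expansion \eqref{eq:TYZ}, which defines $a_{j}$ and
$a_{j}^{E}$, enters once, at one point of $\CP^{n}$, to identify coefficients already constructed.

\emph{Sources of the ideas.} The combination of a local reproducing kernel with H\"ormander's
estimate is the method of Berman, Berndtsson and Sj\"ostrand \cite{BBS08} for line bundles.
Section~\ref{sec:local} is a version of their local construction, itself related to \cite{BA82}, with
a simple recursion in place of their symbol calculus. For rigid hypersurfaces, the Fourier transform
relating Szeg\H o and weighted Bergman kernels is classical \cite{Nag86,Has94}. For circle actions,
Herrmann, Hsiao and Li \cite{HHL18} obtain the Fourier components of $\Pi$ by gluing Bergman kernels
on BRT charts. The use of a Bochner--Kodaira formula at high Reeb frequencies is from \cite{HMW22}, and
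the CR Gaussian in Lemma~\ref{lem:key} is familiar from \cite{BT81}. From \cite{PS26} we take the
cut-off by $A$, the uniqueness argument in Lemma~\ref{lem:osc}, which is traced there to
\cite[\S8]{HM17}, and the realization of a potential on $\CP^{n}$. For circle bundles over possibly
non-compact bases, Ebenfelt, Xiao and Xu \cite{EXX26} prove the Lu--Tian correspondence on the diagonal
of the disc bundle by summing Fourier components. What we add is the argument on the tube
(Section~\ref{sec:tube}), which makes the direct method work without a circle action, and the short
argument of Section~\ref{sec:log}. We do not revisit the applications in \cite[\S\S6, 7, 9]{PS26}.

\subsection{Organization}
Section~\ref{sec:sasaki} fixes the setting and proves the $L^{2}$ estimate. Section~\ref{sec:local}
constructs the symbol, and Section~\ref{sec:tube} shows that it represents the Szeg\H o projection.
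Section~\ref{sec:coef} identifies its terms, and Section~\ref{sec:log} treats the logarithmic term.
Functions and $(n,0)$-forms are handled simultaneously throughout.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item For $z,w\in\mathbb C^{n}$ we put $\xi=w-z$ and $p\cdot\xi=\sum_{l}p_{l}\xi_{l}$. Lebesgue measure
 is $d\lambda$. A smooth function of $(z,w)$ is \emph{flat} if all its derivatives vanish at $\xi=0$.
\item For kernels, $\equiv$ is equality modulo smooth functions, and $O(k^{-\infty})$ refers to all
 derivatives on compact sets. Estimates in $(z,w)$ are locally uniform.
\item A \emph{symbol} of order $d$ is a smooth function $a(z,w,t)$, zero for $t\le\frac12$, with
 $\partial^{\alpha}_{z,w}\partial_{t}^{i}a=O(t^{d-i})$. It is \emph{classical} if
 $a\sim\sum_{j\ge0}a_{j}(z,w)t^{d-j}$.
\item A smooth function $r(z,w,t)$, $t\in\RR$, is \emph{negligible} if all its derivatives are
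 $O(|t|^{-\infty})$ as $|t|\to\infty$.
\end{itemize}

\section{Sasakian manifolds and BRT coordinates}\label{sec:sasaki}

\subsection{The two cases}
By \cite{BRT85}, $X$ is covered by \emph{BRT charts} $U\times(-\varepsilon,\varepsilon)$,
$U\subset\mathbb C^{n}$, with coordinates $(z,\vartheta)$ in which $T=\partial_{\vartheta}$ and the
fields
\[
 Z_{l}=\partial_{z_{l}}+\tfrac{\ii}{2}\varphi_{z_{l}}(z)\,\partial_{\vartheta},\qquad l=1,\dots,n,
\]
span $T^{1,0}X$. Here $\varphi$ is strictly plurisubharmonic, $g^{T}$ has the matrix
$\varphi''=(\varphi_{z_{j}\bar z_{l}})$, and the coordinates $z$ of two charts are related
holomorphically. The function $\zeta=\vartheta+\frac{\ii}{2}\varphi(z)$ satisfies
$\overline Z_{l}\zeta=0$.

We consider two cases.
\begin{enumerate}
\item[(F)] $X$ is compact, a \emph{section} is a function, and $\mu=\det\varphi''$.
\item[(N)] $X$ is complete, a \emph{section} is an $(n,0)$-form, and $\mu=1$.
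\end{enumerate}
In case (N) we identify $u\,e$ with $u$ on a chart, where $|e|^{2}=1/\det\varphi''$. In both cases,
then, $\db_{b}u=\sum_{l}(\overline Z_{l}u)\,d\bar z_{l}$, and the $L^{2}$ norm is that of
$dV=\mu(z)\,d\lambda(z)\,d\vartheta$. Kernels are taken with respect to $dV$, and we write $\Pi$ for the
projection onto $\ker\db_{b}$ in both cases.

Since $T$ has constant length in a complete metric, its flow is complete. It acts on sections, and on
section-valued $(0,q)$-forms, as a unitary group $e^{\ii aA}$, $a\in\RR$, commuting with $\db_{b}$.
Hence the spectral projections of $A$ commute with $\db_{b}$ (taken with its maximal domain), with its
adjoint $\db_{b}^{*}$ and with $\Pi$.

\subsection{The BRT phase}
An \emph{almost analytic extension} of $f\in\Ci(U)$ is a smooth $F(z,w)$ such that $F(z,z)=f(z)$ and
$\partial_{\bar z}F$, $\partial_{w}F$ are flat. Equivalently, the Taylor series of $F$ in
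$(\xi,\bar\xi)$ is
\begin{equation}\label{eq:polar}
 \sum_{\beta}\partial_{\bar z}^{\beta}f(z)\,\bar\xi^{\beta}/\beta! .
\end{equation}
So $F$ exists by Borel's lemma and is unique modulo flat functions. Fix such an extension $\Psi$ of
$\varphi$ with $\Psi(w,z)=\overline{\Psi(z,w)}$, and put
\[
 \Phi(z,w)=\Psi(z,w)-\tfrac12\varphi(z)-\tfrac12\varphi(w),\qquad
 \phi(x,y)=\vartheta_{x}-\vartheta_{y}-\ii\,\Phi(z,w).
\]
By \eqref{eq:polar}, $2\re\Phi=-\sum\varphi_{z_{j}\bar z_{l}}\xi_{j}\bar\xi_{l}+O(|\xi|^{3})$. As in
\cite{PS26}, charts are taken so small that $\im\phi=-\re\Phi\ge c|\xi|^{2}$ with $c>0$. Thus $\phi$
vanishes only on the diagonal. For a symbol $a$ and all $\vartheta_{x},\vartheta_{y}\in\RR$ we set
\[
 I(a)(x,y)=\int e^{\ii t\phi}a\,dt=\int e^{\ii t(\vartheta_{x}-\vartheta_{y})}\,e^{t\Phi}a\,dt .
\]

\begin{lemma}[Oscillatory integrals]\label{lem:osc}
\textup{(a)} $I(a)$ is smooth off the diagonal, and decreases rapidly with all derivatives as
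$|\vartheta_{x}-\vartheta_{y}|\to\infty$. The bounds depend only on the symbol estimates of $a$.

\textup{(b)} For classical $a$ the following are equivalent: $I(a)$ is smooth; $e^{t\Phi}a$ is
negligible; all $a_{j}$ are flat.
\end{lemma}
\begin{proof}
(a) Off the diagonal, $I(a)=(\ii/\phi)^{N}I(\partial_{t}^{N}a)$ for every $N$.

(b) By (a), $I(a)$ is smooth exactly when it is a Schwartz function of $\vartheta_{x}-\vartheta_{y}$
depending smoothly on $(z,w)$, that is, when $e^{t\Phi}a$ is negligible. This holds if all $a_{j}$ are
flat, because $|\xi|^{2N}e^{-ct|\xi|^{2}}=O(t^{-N})$. Conversely, let $e^{t\Phi}a$ be negligible, and
put $w=z+hv$ and $t=h^{-2}$ with $v\in\mathbb C^{n}$ fixed. As $h\to0$, $t\re\Phi$ stays bounded, so
$a(z,z+hv,h^{-2})=O(h^{\infty})$. If $a_{j,i}(v)$ is the term of degree $i$ in the Taylor series of
$v\mapsto a_{j}(z,z+v)$, this says that $\sum_{2j+i=N}a_{j,i}=0$ for every $N$. The summands have
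distinct degrees, so they all vanish.
\end{proof}

\subsection{The $L^{2}$ estimate}
On $(0,1)$-forms with values in a Hermitian holomorphic line bundle $F$ over a K\"ahler manifold with
canonical bundle $K$, the Bochner--Kodaira formula \cite[\S1.4]{MM07} is the identity of differential
operators
\begin{equation}\label{eq:BK}
 \db\,\db^{*}+\db^{*}\db=\overline\nabla^{*}\overline\nabla+R^{F\otimes K^{-1}} .
\end{equation}
Here $\overline\nabla$ is the $(0,1)$-part of the connection, and the curvature acts as a Hermitian
endomorphism. The next lemma is the usual argument of \cite{Hor65,AV65}.

\begin{lemma}[Decomposition]\label{lem:L2}
If $t_{0}\ge1$ is large enough, every $L^{2}$ section $u$ can be written
\[
 u=\Pi u+u_{-}+\db_{b}^{*}\beta,\qquad u_{-}=\mathbf 1_{(-\infty,t_{0}]}(A)\,u_{-},\qquad
 \|\beta\|\le\|u\| .
\]
\end{lemma}
\begin{proof}
On forms $\alpha(z)e^{\ii t\zeta}$ in a chart, $\db_{b}$ and its formal adjoint act as $\db$ and
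$\db^{*}$ act on $\alpha$, for the metric $g^{T}$ and the trivial bundle $F$ with weight
$e^{-t\varphi}\mu/\det\varphi''$. The weight of $F\otimes K^{-1}$ is $e^{-t\varphi}\mu$, so
$R^{F\otimes K^{-1}}=t+\mathcal R$, where $\mathcal R$ is the Ricci endomorphism of $g^{T}$ in case (F)
and $\mathcal R=0$ in case (N). A differential operator is determined by its action on these forms, so
\eqref{eq:BK} gives
\[
 \db_{b}\db_{b}^{*}+\db_{b}^{*}\db_{b}=\overline\nabla_{b}^{*}\overline\nabla_{b}+A+\mathcal R .
\]
Here $\overline\nabla_{b}$ is $\overline\nabla$ with $\overline Z_{l}$ in place of
$\partial_{\bar z_{l}}$, which does not depend on the chart. Take $t_{0}$ with $\mathcal R\ge1-t_{0}$.
Then
\begin{equation}\label{eq:apriori}
 \|\db_{b}\alpha\|^{2}+\|\db_{b}^{*}\alpha\|^{2}\ge\langle(A+1-t_{0})\alpha,\alpha\rangle
\end{equation}
for smooth compactly supported $(0,1)$-forms $\alpha$. Completeness provides exhausting cut-offs whose
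gradients tend uniformly to zero. With Friedrichs' lemma, they extend \eqref{eq:apriori} to the common
domain of $\db_{b}$, $\db_{b}^{*}$ and $A$.

Restrict the $\db_{b}$-complex to the spectral subspaces of $A$ for an interval
$J=(t_{0}+i,t_{0}+i+1]$, $i=0,1,\dots$. There $\|\db_{b}^{*}\alpha\|\ge\|\alpha\|$ when
$\db_{b}\alpha=0$, by \eqref{eq:apriori}, while $\db_{b}^{*}$ vanishes on the $(0,1)$-forms orthogonal
to $\ker\db_{b}$. So $\db_{b}^{*}$ has closed range, and this range consists of all sections in the
subspace which are orthogonal to $\ker\db_{b}$. In particular
$u_{J}:=\mathbf 1_{J}(A)(u-\Pi u)=\db_{b}^{*}\beta_{J}$ with $\|\beta_{J}\|\le\|u_{J}\|$. The
$\beta_{J}$ are mutually orthogonal, and we take $\beta=\sum_{J}\beta_{J}$.
\end{proof}

\section{A local reproducing formula}\label{sec:local}
This section involves only the functions $\varphi$, $\Psi$ and $\mu$, not the manifold $X$. Fix
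$z_{0}\in U$, and let $V\Subset V'\Subset U$ be the balls of radii $\delta$ and $3\delta$ about $z_{0}$.

\begin{lemma}[Division]\label{lem:div}
Every smooth function $a$ on $\{z\in V,\ |\xi|<\delta\}$ can be written $a=b+p\cdot\xi$, with $b$ and $p$
smooth and $\partial_{w}b$ flat. If $\partial_{\bar w}^{\beta}a(z,z)=0$ for all $\beta$ and $z$, one can
take $b=0$.
\end{lemma}
\begin{proof}
By Borel's lemma, choose $b$ with Taylor series
$\sum_{\beta}\partial^{\beta}_{\bar w}a(z,z)\bar\xi^{\beta}/\beta!$. Each monomial in the Taylor series
of $a-b$ contains some $\xi_{l}$, so Borel's lemma gives $a-b=p\cdot\xi+f$ with $f$ flat. Now add the
smooth function $f\bar\xi/|\xi|^{2}$ to $p$.
\end{proof}

\begin{proposition}[Reproducing formula]\label{prop:rep}
Let $\delta$ be small and $t_{0}\ge1$. On $V\times V'\times\RR$ there are a classical symbol $s$ of
order $n$ and a negligible function $r_{0}$, both supported in $|\xi|\le\delta$, such that all
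$\partial_{w}s_{j}$ are flat, $s=0$ for $t\le t_{0}+1$, and
\begin{equation}\label{eq:rep}
 v(z)=2\pi\int\big(e^{t\Phi}s+r_{0}\big)(z,w,t)\,v(w)\,\mu(w)\,d\lambda(w)
\end{equation}
whenever $z\in V$, $t\in\RR$ and $v=fe^{-t\varphi/2}$ with $f$ holomorphic on $V'$.
\end{proposition}
\begin{proof}
We work on $\{z\in V,\ |\xi|<\delta\}$, and write $\db_{l}=\partial_{\bar w_{l}}$ and $\mu=\mu(w)$.

\emph{Step 1: the mean value property.} Put
\[
 p^{*}_{l}=\varphi_{z_{l}}(z)+\tfrac12\sum_{m}\varphi_{z_{l}z_{m}}(z)\xi_{m},\qquad
 \Gamma=\tfrac12\big(\varphi(w)-\varphi(z)\big)-p^{*}\cdot\xi .
\]
By Taylor's formula, $c|\xi|^{2}\le\re\Gamma\le(\Lambda-1)|\xi|^{2}$ for some $c,\Lambda>0$, if $\delta$
is small. The function $w\mapsto e^{t\Gamma}v(w)$ is holomorphic and equals $v(z)$ at $w=z$. Hence
\begin{equation}\label{eq:mean}
 v(z)\int\nu\,d\lambda=\int e^{t\Gamma}\,\nu(\xi)\,v(w)\,d\lambda(w)
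\end{equation}
for every radial $\nu\in\Ci_{c}(\{|\xi|<\delta\})$. If $\nu$ has integral $1$ and vanishes near $0$,
this is a reproducing formula whose kernel decays exponentially, with all derivatives, as
$t\to-\infty$. For $t\ge1$ we shall take $\nu$ Gaussian, and modify the kernel by
$\db_{l}$-derivatives.

\emph{Step 2: the phase.} Let $Q=\varphi(w)-\Psi(z,w)$. By \eqref{eq:polar} and Lemma~\ref{lem:div},
$Q=p^{1}\cdot\xi$ with $p^{1}$ smooth. For $0\le\sigma\le1$ put
\[
 p^{\sigma}=(1-\sigma)(p^{*}+\Lambda\bar\xi)+\sigma p^{1},\qquad
 E_{\sigma}=e^{-t\,p^{\sigma}\cdot\xi},\qquad J_{\sigma}=\det\big(\db_{l}p^{\sigma}_{m}\big).
\]
Then $J_{0}=\Lambda^{n}$, and
\begin{equation}\label{eq:gauss}
 E_{\sigma}\,e^{t(\varphi(w)-\varphi(z))/2}=e^{t\Phi_{\sigma}},\qquad
 \Phi_{\sigma}=(1-\sigma)(\Gamma-\Lambda|\xi|^{2})+\sigma\Phi,\qquad
 \re\Phi_{\sigma}\le-c'|\xi|^{2},
\end{equation}
with $c'>0$. The cofactors $C_{ml}$ of the matrix $(\db_{l}p^{\sigma}_{m})$ satisfy
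$\sum_{l}C_{ml}\db_{l}p^{\sigma}_{i}=\delta_{mi}J_{\sigma}$ and, as for any Jacobian matrix,
$\sum_{l}\db_{l}C_{ml}=0$. So the functions $Y^{\sigma}_{l}=\sum_{m}C_{ml}\,\partial_{\sigma}p^{\sigma}_{m}$
satisfy
\[
 \sum_{l}\db_{l}Y^{\sigma}_{l}=\partial_{\sigma}J_{\sigma},\qquad
 \sum_{l}Y^{\sigma}_{l}\,\db_{l}(p^{\sigma}\cdot\xi)=J_{\sigma}\,\partial_{\sigma}p^{\sigma}\cdot\xi .
\]
Therefore $\partial_{\sigma}(J_{\sigma}E_{\sigma})=\sum_{l}\db_{l}(Y^{\sigma}_{l}E_{\sigma})$, and
\begin{equation}\label{eq:homotopy}
 \Lambda^{n}E_{0}=J_{1}E_{1}-\sum_{l}\db_{l}\int_{0}^{1}Y^{\sigma}_{l}E_{\sigma}\,d\sigma .
\end{equation}

\emph{Step 3: the symbol.} We have $\db_{l}Q=\sum_{m}\xi_{m}\db_{l}p^{1}_{m}$, and at $\xi=0$ the matrix
$\db_{l}p^{1}_{m}=\partial_{w_{m}}\db_{l}Q$ is $\varphi''$. For small $\delta$ it is invertible, so each
$\xi_{m}$ is a combination of the $\db_{l}Q$ with smooth coefficients. Starting from
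$\alpha_{0}=J_{1}/\mu$, Lemma~\ref{lem:div} thus gives successively smooth functions $b_{j}$, $G_{j,l}$
and $\alpha_{j+1}$ with
\begin{equation}\label{eq:rec}
 \alpha_{j}=b_{j}+\sum_{l}G_{j,l}\,\db_{l}Q,\qquad \partial_{w}b_{j}\text{ flat},\qquad
 \alpha_{j+1}=\mu^{-1}\sum_{l}\db_{l}(\mu G_{j,l}).
\end{equation}
Choose symbols $G_{l}\sim\sum_{j}G_{j,l}t^{n-1-j}$, and for $t\ge1$ define
\[
 b=t^{n}\alpha_{0}+\mu^{-1}\sum_{l}\db_{l}(\mu G_{l})-t\sum_{l}G_{l}\,\db_{l}Q .
\]
Then $b\sim\sum_{j}b_{j}t^{n-j}$ by \eqref{eq:rec}. Since $E_{1}=e^{-tQ}$, the definition of $b$ reads
\begin{equation}\label{eq:amp}
 t^{n}J_{1}E_{1}=\mu\,b\,E_{1}-\sum_{l}\db_{l}(\mu G_{l}E_{1}).
\end{equation}

\emph{Step 4: conclusion.} Let $\rho\in\Ci_{c}(\{|\xi|<\delta\})$ be radial, non-negative and equal to
$1$ near $0$. For $t\ge1$ take $\nu=(\Lambda t/\pi)^{n}e^{-\Lambda t|\xi|^{2}}\rho$ in \eqref{eq:mean}.
Its integral $\gamma(t)$ is positive, and $\gamma-1$ decays exponentially with all derivatives. The
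right side of \eqref{eq:mean} is $\pi^{-n}e^{-t\varphi(z)/2}\int t^{n}\Lambda^{n}E_{0}\,\rho f\,d\lambda$.
Insert \eqref{eq:homotopy} and \eqref{eq:amp}, integrate by parts using $\db_{l}f=0$, and apply
\eqref{eq:gauss}. This gives
\begin{equation}\label{eq:high}
 v(z)=\frac{1}{\pi^{n}\gamma}\int\Big[\rho\,b\,e^{t\Phi}\mu+\sum_{l}(\db_{l}\rho)
 \Big(\mu G_{l}e^{t\Phi}+t^{n}\int_{0}^{1}Y^{\sigma}_{l}e^{t\Phi_{\sigma}}d\sigma\Big)\Big]v(w)\,d\lambda(w).
\end{equation}
As $\db_{l}\rho=0$ near $\xi=0$, the sum over $l$ decays exponentially, with all derivatives, as
$t\to+\infty$. Let $\kappa(t)$ be smooth, $0$ for $t\le t_{0}+1$ and $1$ for $t\ge t_{0}+2$. Adding
$\kappa$ times \eqref{eq:high} to $1-\kappa$ times the reproducing formula of Step~1, we obtain
\eqref{eq:rep} with $s=\kappa\rho\,b/(2\pi^{n+1}\gamma)$, whose terms are
$s_{j}=\rho\,b_{j}/(2\pi^{n+1})$.
\end{proof}

\section{The Szeg\H o projection on the Reeb tube}\label{sec:tube}
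Fix a point $x_{0}$ of a BRT chart. After translating $\vartheta$ and decreasing $\varepsilon$ we may
assume that $x_{0}=(z_{0},0)$. Take $t_{0}$ from Lemma~\ref{lem:L2}, and $V,V',s,r_{0}$ from
Proposition~\ref{prop:rep}.

\subsection{Pull-back to the tube}
Define
\[
 \iota:V'\times\RR\to X,\qquad \iota(z,\vartheta)=e^{\vartheta T}(z,0),
\]
and write $\widetilde u=\iota^{*}u$ for a section $u$. On each slab
$V'\times(a-\varepsilon,a+\varepsilon)$, the map $\iota$ is a translate of the chart followed by the
automorphism $e^{aT}$. So it maps the slab isomorphically onto an open subset of $X$. This has three
consequences.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} Let $\|v\|_{*}$ be the supremum over $a$ of the $L^{2}$ norms of $v$ on these slabs.
 Then $\|\widetilde u\|_{*}\le\|u\|$.
\item\label{T2} In the sense of distributions, $\overline Z_{l}\widetilde{\Pi u}=0$ and
 $\iota^{*}\db_{b}^{*}\beta=-\mu^{-1}\sum_{l}Z_{l}(\mu\beta^{l})$. Here the $\beta^{l}$ are the
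 components of $\iota^{*}\beta$ with the index raised by $g^{T}$, and $\|\beta^{l}\|_{*}\le C\|\beta\|$.
\item\label{T3} $\iota^{*}$ turns $e^{\ii aA}$ into translation by $a$. For $m\in\Ci_{c}(\RR)$ it
 therefore turns $m(A)=\frac1{2\pi}\int\widehat m(a)e^{\ii aA}da$ into the Fourier multiplier
 $m(-\ii\partial_{\vartheta})$.
\end{enumerate}

Let $q(z,w,t)$ be smooth on $V\times V'\times\RR$ and supported in $|\xi|\le\delta$, with each
derivative of polynomial growth in $t$. Let $\Op(q)$ be the operator with kernel
$\int e^{\ii t(\vartheta_{x}-\vartheta_{y})}q\,dt$. In terms of the Fourier transform in $\vartheta$,
\[
 \widehat{\Op(q)v}\,(z,t)=2\pi\int q(z,w,t)\,\widehat v(w,t)\,\mu(w)\,d\lambda(w).
\]
The transpose of $\Op(q)$ sends test functions to smooth functions which are compactly supported in
$w$ and Schwartz in $\vartheta_{y}$. So for $\|v\|_{*}<\infty$, $\Op(q)v$ is a distribution on
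$V\times\RR$, tempered in $\vartheta$, and we may integrate by parts in $y$ and use dominated
convergence in $v$. The operator $P=\Op(e^{t\Phi}s)$ has the kernel $I(s)$.

Direct differentiation gives
\begin{equation}\label{eq:rl}
 Z_{l,y}\big(e^{\ii t\phi}s\big)=e^{\ii t(\vartheta_{x}-\vartheta_{y})}\,r_{l},\qquad
 r_{l}:=e^{t\Phi}\big(\partial_{w_{l}}s+t\,s\,\partial_{w_{l}}\Psi\big),\qquad l=1,\dots,n,
\end{equation}
and the $r_{l}$ are negligible by Lemma~\ref{lem:osc}(b).

\begin{lemma}[The basic identity]\label{lem:key}
For every $L^{2}$ section $u$, with $\beta$ as in Lemma~\ref{lem:L2}, we have on $V\times\RR$
\begin{equation}\label{eq:key}
 \widetilde{\Pi u}=P\widetilde u+\Op(r_{0})\widetilde{\Pi u}-\sum_{l=1}^{n}\Op(r_{l})\beta^{l}.
\end{equation}
\end{lemma}
\begin{proof}
We apply $P$ to the pull-backs of the three terms of Lemma~\ref{lem:L2}.

Let $v=\widetilde{\Pi u}$ and $v_{a}=e^{-a\zeta^{2}}v$ for $a>0$. Then $\overline Z_{l}v_{a}=0$, and
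$v_{a}\in L^{1}(\RR;L^{2}(V'))$ by \ref{T1}. So $\widehat v_{a}(\cdot,t)$ is defined for every $t$ and is
annihilated by $\partial_{\bar z_{l}}+\frac t2\varphi_{\bar z_{l}}$, which means that
$e^{t\varphi/2}\widehat v_{a}(\cdot,t)$ is holomorphic. By \eqref{eq:rep},
$Pv_{a}=v_{a}-\Op(r_{0})v_{a}$. Letting $a\to0$, we get $Pv=v-\Op(r_{0})v$.

By \ref{T3}, the Fourier transform of $\widetilde u_{-}$ is supported in $t\le t_{0}$. Since $s=0$ for
$t\le t_{0}+1$, we get $P\widetilde u_{-}=0$.

Finally, $P\iota^{*}\db_{b}^{*}\beta=\sum_{l}\Op(r_{l})\beta^{l}$ by \ref{T2}, \eqref{eq:rl} and
integration by parts. The sum of the three identities is \eqref{eq:key}.
\end{proof}

\subsection{The kernels}
Let $D=V\times(-\frac\varepsilon4,\frac\varepsilon4)$, and let
$\tau\in\Ci_{c}((-\varepsilon,\varepsilon))$ equal $1$ on $[-\frac\varepsilon2,\frac\varepsilon2]$. For
$x\in D$ the kernel $I(s)\tau(\vartheta_{y})$ is supported, in $y$, in a fixed compact subset of the
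chart. We extend it by zero to $D\times X$.

\begin{theorem}[The projection and its cut-offs]\label{thm:kernel}
On $D\times X$, for every $\chi\in\Ci_{c}((0,\infty))$,
\[
 \Pi\equiv I(s)\,\tau(\vartheta_{y}),\qquad
 \chi(A/k)\Pi=I\big(\chi(t/k)s\big)\,\tau(\vartheta_{y})+O(k^{-\infty}).
\]
\end{theorem}
\begin{proof}
Fix $N\ge0$, and let $m(t)$ be the constant $1$ or one of the functions $k^{N}\chi(t/k)$, $k\ge1$.
These satisfy the symbol estimates of order $N$ uniformly, and all bounds below are uniform in $m$.
Let $R$ be the kernel of $m(A)\Pi$ minus $I(ms)\tau(\vartheta_{y})$. It suffices to show that $R$ is
bounded in $\Ci(D\times X)$.

\emph{Regularity in $x$.} Apply $m(-\ii\partial_{\vartheta})$ to \eqref{eq:key}. By \ref{T3}, on $D$,
\[
 Ru=\Op(e^{t\Phi}ms)\big((1-\tau)\widetilde u\big)+\Op(mr_{0})\widetilde{\Pi u}
 -\sum_{l}\Op(mr_{l})\beta^{l}.
\]
For $x\in D$, the kernels on the right are smooth and decrease rapidly in $\vartheta_{y}$ with all
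derivatives. For $I(ms)(1-\tau(\vartheta_{y}))$ this is Lemma~\ref{lem:osc}(a), and for the others it
holds because $mr_{0},\dots,mr_{n}$ are negligible. By \ref{T1}, \ref{T2} and $\|\beta\|\le\|u\|$, we
get $|\partial_{x}^{\alpha}Ru(x)|\le C_{\alpha}\|u\|$, that is,
$\|\partial^{\alpha}_{x}R(x,\cdot)\|_{L^{2}(X)}\le C_{\alpha}$, locally uniformly in $x$. So each
$\partial_{x}^{\alpha}R$ is bounded in $L^{2}_{\rm loc}(D\times X)$.

\emph{Regularity in $y$.} For $y$ we use the given chart near the support of $I(ms)\tau$, and any BRT
chart elsewhere. The operator $m(A)\Pi$ vanishes on the range of $\db_{b}^{*}$ and commutes with the
flow, so its kernel is annihilated by $Z_{l,y}$ and by $T_{x}+T_{y}$. These fields send
$I(ms)\tau(\vartheta_{y})$ to functions bounded in $\Ci$, by \eqref{eq:rl} and
Lemma~\ref{lem:osc}(a). Hence $Z_{l,y}R$ and $(T_{x}+T_{y})R$ are bounded in $\Ci$.

Together with the coordinate derivatives in $x$, the fields $Z_{l,y}$ and $T_{x}+T_{y}$ form an
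elliptic system: a real covector which annihilates them also annihilates the $\overline Z_{l,y}$, and
so is zero. They all commute with $\partial_{x}^{\alpha}$. Thus, if every $\partial_{x}^{\alpha}R$ is
bounded in $H^{i}_{\rm loc}$, so are its images under this system, and by elliptic regularity every
$\partial^{\alpha}_{x}R$ is bounded in $H^{i+1}_{\rm loc}$. Induction on $i$ and the Sobolev embedding
finish the proof.
\end{proof}

On the diagonal $\phi=0$, so the substitution $t\mapsto kt$ gives, locally uniformly on $D$,
\begin{equation}\label{eq:diag}
 \big(\chi(A/k)\Pi\big)(x,x)\sim\sum_{j\ge0}s_{j}(z,z)\,k^{n+1-j}\int_{0}^{\infty}\chi(t)\,t^{n-j}dt .
\end{equation}

\section{The coefficients: proof of Theorem~\ref{thm:A}}\label{sec:coef}
Let $\mathbf a_{j}$ stand for $a_{j}(g^{T})$ in case (F) and for $a^{E}_{j}(g^{T})$ in case (N).

\begin{proposition}[Identification]\label{prop:id}
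On $V\times V$, the term $s_{j}$ is an almost analytic extension of
$\mathbf a_{j}\det\varphi''/(2\pi^{n+1}\mu)$.
\end{proposition}
\begin{proof}
Since $\Pi$ is self-adjoint and $\phi(x,y)=-\overline{\phi(y,x)}$, the symbol $\overline{s(w,z,t)}$
also represents $\Pi$ on $D\times D$. By Lemma~\ref{lem:osc}(b), $s_{j}(z,w)-\overline{s_{j}(w,z)}$ is
flat. As $\partial_{w}s_{j}$ is flat, so is $\partial_{\bar z}s_{j}$.

It remains to compute $s_{j}(z,z)$. By the same lemma, these values do not depend on $z_{0}$, $\delta$
or the other choices. So we may take $z=z_{0}=0$, and $\delta$ as small as we like. Write
$\varphi=\re H+|Bz|^{2}+O(|z|^{3})$, with a holomorphic polynomial $H$ and an invertible matrix $B$.
Then $\varphi_{0}=\re H+\log(1+|Bz|^{2})$ is the potential of the Fubini--Study metric on
$L=\mathcal O(1)\to\CP^{n}$, in suitable affine coordinates and a suitable holomorphic frame. Following
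\cite[Lem.~4.2]{PS26}, add to it $\rho_{1}(z/r)(\varphi-\varphi_{0})$, where $\rho_{1}$ is a cut-off
equal to $1$ near $0$. This term is $O(r)$ in $\mathscr C^{2}$. For small $r$ we thus get a positive
metric on $L$ with potential $\varphi$ near $0$.

Let $X'$ be the circle bundle of $L^{*}$, with projection $\Pi'$. For small $\delta$ and $\varepsilon$,
$V'\times(-\varepsilon,\varepsilon)$ is a BRT chart with potential $\varphi$ of both $X$ and $X'$. Choose
$t_{0}$ large enough for both. Then \eqref{eq:diag} holds on $X$ and on $X'$ with the same symbol $s$.

On $X'$ the spectrum of $A$ consists of integers $\ell$. The CR sections with eigenvalue $\ell$ are
locally $f(z)e^{\ii\ell\zeta}$, where $f$ represents a holomorphic section of $L^{\ell}$ in case (F) and
of $L^{\ell}\otimes K_{\CP^{n}}$ in case (N). The squared pointwise norm of that section is
$|f|^{2}e^{-\ell\varphi}\mu/\det\varphi''$, and passing to $X'$ multiplies its squared $L^{2}$ norm by
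$2\pi$. With $B_{\ell}$ the corresponding Bergman function in \eqref{eq:TYZ}, it follows that
\[
 \big(\chi(A/k)\Pi'\big)(x_{0},x_{0})=\frac{\det\varphi''(0)}{2\pi\mu(0)}\sum_{\ell}\chi(\ell/k)\,B_{\ell}(0).
\]
By Poisson summation,
$\sum_{\ell}\chi(\ell/k)\ell^{n-j}=k^{n+1-j}\int\chi(t)t^{n-j}dt+O(k^{-\infty})$. Insert
\eqref{eq:TYZ}, whose coefficients at $0$ are the $\mathbf a_{j}(0)$, and compare with \eqref{eq:diag}
for one $\chi\ge0$, $\chi\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, and of Theorem~\ref{thm:C} except for its last assertion]
The expansion \eqref{eq:main} follows from \eqref{eq:diag}, Proposition~\ref{prop:id} and compactness.

On a given chart, let now $s_{j}$ be any almost analytic extension of
$\mathbf a_{j}\det\varphi''/(2\pi^{n+1}\mu)$, and let $s\sim\sum_{j}s_{j}t^{n-j}$. Near each diagonal
point, $s$ differs from the symbol of Theorem~\ref{thm:kernel} by a symbol $a$ with flat terms, and
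$e^{t\Phi}a$ is negligible. Hence
\[
 \Pi\equiv I(s),\qquad \chi(A/k)\Pi=I\big(\chi(t/k)s\big)+O(k^{-\infty})
\]
near the diagonal. Off the diagonal, Lemma~\ref{lem:osc}(a), applied to $s$ and to $k^{N}\chi(t/k)s$,
shows that $I(s)$ is smooth and $I(\chi(t/k)s)=O(k^{-\infty})$. By Theorem~\ref{thm:kernel}, the same
holds for $\Pi$ and $\chi(A/k)\Pi$ off the diagonal of $X\times X$. So both formulas hold on the whole
chart. Uniqueness is Lemma~\ref{lem:osc}(b).
\end{proof}

\begin{remark}[A check]
Let $n=1$, $\varphi=|z|^{2}+\epsilon|z|^{4}$ and $z=0$, where the scalar curvature is
$r_{g}=-4\epsilon$. Then $p^{1}=\bar w+\epsilon w\bar w^{2}$ and $J_{1}=1+2\epsilon|w|^{2}$. The
recursion \eqref{eq:rec} gives $b_{1}(0,0)=-2\epsilon$ for $\mu=1+4\epsilon|w|^{2}$, and
$b_{1}(0,0)=2\epsilon$ for $\mu=1$. These are the known values $a_{1}=\frac12r_{g}$ and
$a^{E}_{1}=-\frac12r_{g}$.
\end{remark}

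\section{The logarithmic term: proof of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:log}

\begin{definition}\label{def:log}
Call a smooth function $\psi(x,y)$ a \emph{phase} if $\im\psi\ge0$, $\psi$ vanishes exactly on the
diagonal, and $d_{x}\psi=\eta$ there. We say that the logarithmic term of $\Pi$ \emph{vanishes to
infinite order over} $W$ if each $(x,x)$ with $x\in W$ has a neighborhood on which
\begin{equation}\label{eq:log}
 \Pi\equiv u\,(-\ii\psi)^{-(n+1)}+v\log(-\ii\psi)
\end{equation}
for a phase $\psi$ and smooth $u,v$, with $v$ vanishing to infinite order at $x=y$. As usual, $\psi$
stands here for $\psi+\ii0$.
\end{definition}

In \cite[Def.~5.1]{PS26}, $\psi$ is restricted to the phases of Boutet de Monvel and Sj\"ostrand, a
smaller class which contains $\phi$. The proof below allows any phase in one direction and produces
$\psi=\phi$ in the other, so it covers that definition as well.

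\begin{proof}[Proof of Theorem~\ref{thm:B} and of the last assertion of Theorem~\ref{thm:C}]
Suppose that $\mathbf a_{j}=0$ on $W$ for $j\ge n+1$. On a chart in $W$ we may take $s_{j}=0$ for these
$j$. Since $\int_{0}^{\infty}e^{\ii t\phi}t^{i}dt=i!\,(-\ii\phi)^{-i-1}$, \eqref{eq:log} holds with
$\psi=\phi$, $v=0$ and $u=\sum_{j\le n}(n-j)!\,s_{j}\,(-\ii\phi)^{j}$.

Conversely, assume \eqref{eq:log} near $(x,x)$, where $x=(z,\vartheta)\in W$. Say that a function of
small $\theta>0$ is \emph{polar} if its product with some power of $\theta$ extends smoothly to
$\theta=0$. Sums and derivatives of polar functions are polar. By Taylor's formula, a polar function is
either bounded near $0$ or at least $c/\theta$ in modulus, for some $c>0$.

Since $\eta(T)=1$, we have $\psi(e^{\theta T}x,x)=\theta\,h(\theta)$ with $h$ smooth and $h(0)=1$. So
\eqref{eq:log} shows that $\Pi(e^{\theta T}x,x)$ is polar. On the other hand,
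$\phi(e^{\theta T}x,x)=\theta$, so this function is $\int e^{\ii t\theta}s(z,z,t)\,dt$ up to a smooth
term. The terms with $j\le n$ give polar functions, and hence
\[
 F(\theta)=\int_{1}^{\infty}e^{\ii t\theta}\Big(s(z,z,t)-\sum_{j\le n}s_{j}(z,z)\,t^{n-j}\Big)dt
\]
is polar. Suppose that $s_{n+1+d}(z,z)\ne0$ for some $d\ge0$, and take the least such $d$. Then
\[
 (-\ii\partial_{\theta})^{d}F(\theta)=s_{n+1+d}(z,z)\int_{1}^{\infty}e^{\ii t\theta}\,\frac{dt}{t}+O(1)
 =s_{n+1+d}(z,z)\log\frac1\theta+O(1),
\]
which is not polar. This contradiction shows that $s_{j}(z,z)=0$, that is, $\mathbf a_{j}(x)=0$, for
all $j\ge n+1$.
\end{proof}

\begin{remark}[Functions on complete manifolds]
In case (F), compactness served only to give completeness, a lower bound for $\mathcal R$, and the
uniformity in \eqref{eq:main}. So Theorems~\ref{thm:A} and~\ref{thm:B} hold, with \eqref{eq:main}
locally uniform, on every complete Sasakian manifold whose transverse Ricci curvature is bounded
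below. This is the curvature condition under which \cite{HMW22} treats functions.
\end{remark}

\end{document}
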